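\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\Gt}{\mathcal{G}_{{\rm{tight}}}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ind}{\operatorname{Ind}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\allowdisplaybreaks

\begin{document}

\title[Ideal Structure beyond Condition (K)]{Ideal structure beyond Condition (K): the $L^1$-algebras of \'etale groupoids and inverse semigroups}
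\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We classify the closed ideals of the convolution algebra $L^1(G)$ for every second countable \'etale groupoid $G$, and in particular for the tight groupoid of every countable inverse semigroup. They correspond to the invariant, lower semicontinuous families of closed ideals in the $\ell^1$-algebras of the isotropy groups. Neither amenability, nor the Hausdorff property, nor Condition (K) is assumed. When the isotropy groups have local polynomial growth, we show that two ideals of $C^*(G)$ contain the same integrable functions exactly when they have the same isotropy fibers. If $G$ is also amenable, then every closed ideal of $C^*(G)$ is generated by integrable functions, however fast $G$ itself grows.
\end{abstract}

\section{Introduction}

For a row-finite directed graph, Condition (K) is what allows the ideals of the graph $C^*$-algebra to be read off from sets of vertices. LaLonde, Milan and Scott \cite{LMS} carried this condition over to inverse semigroups. For a Hausdorff, amenable inverse semigroup $S$ satisfying two finiteness conditions, they showed that Condition (K) holds exactly when the saturated ideals of $S$ parametrize the closed ideals of $C^*(\Gt(S))$. In that case the same objects parametrize the ideals of the complex Steinberg algebra, so the ideals of the $C^*$-algebra can all be seen in a much smaller algebra of functions.

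Both conclusions are lost when Condition (K) is dropped. For the graph with a single loop, the Steinberg algebra is $\bbC[\bbZ]$ and the $C^*$-algebra is $C(\bbT)$, and the ideal of functions vanishing on an arc contains no nonzero Laurent polynomial. This ideal is, however, generated by elements of the Wiener algebra $\ell^1(\bbZ)$. The counterpart of $\ell^1(\bbZ)$ for an \'etale groupoid $G$ is the completion $L^1(G)$ of $C_c(G)$ in the $I$-norm, and the example suggests two questions. What are the closed ideals of $L^1(G)$? Do they determine the closed ideals of $C^*(G)$?

We answer the first question for all second countable \'etale groupoids. Restricting a closed ideal to the isotropy groups $\Gamma_u$ gives an order isomorphism
\[
	\{\text{closed ideals of } L^1(G)\} \;\cong\;
	\left\{\begin{array}{c} \text{invariant, lower semicontinuous}\\ \text{families of closed ideals } \fa_u \subseteq \ell^1(\Gamma_u)\end{array}\right\},
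\]
and the quotient norms can also be computed in the isotropy groups (Theorem \ref{thm:classification}). The corresponding statement for $C^*(G)$ is false in this generality, even for free minimal actions.

The second question asks whether $L^1(G)$ is \emph{$*$-regular}, that is, whether every closed ideal $I$ of $C^*(G)$ is the closure of $I \cap L^1(G)$. Suppose that the isotropy groups of $G$ have local polynomial growth. We prove in Theorem \ref{thm:regular} that
\[
	I \cap L^1(G) = J \cap L^1(G) \text{ if and only if } I \text{ and } J \text{ have the same isotropy fibers}.
\]
It follows that $L^1(G)$ is $*$-regular whenever $G$ is amenable. No growth condition is placed on $G$, so this covers the groupoids of directed graphs and higher-rank graphs, their semidirect products by nilpotent groups, and amenable partial actions of hyperbolic groups.

Several earlier results lie close to these. Ideals in the $C^*$-algebra of an amenable Hausdorff groupoid are intersections of ideals induced from isotropy, by the Effros--Hahn theorem of Ionescu and Williams \cite{IW}, and Christensen and Neshveyev developed the theory of their isotropy fibers \cite{CNfibers}. Ideals of Steinberg algebras are likewise intersections of induced ideals \cite{DE, Demeneghi, Steinberg}. In the Banach setting, de Jeu and Tomiyama \cite{dJT} studied closed ideals for actions of $\bbZ$, and Bardadyn, Kwa\'sniewski and McKee \cite{BKM} studied simplicity and ideals under freeness hypotheses. Groups of polynomial growth are $*$-regular by a theorem of Boidol, Leptin, Sch\"urmann and Vahle \cite{BLSV}, which Flores extended to Fell bundles over such groups \cite{Flores}. For groupoids and crossed products with no growth restriction, Austad and Ortega \cite{AO} and Austad and Raum \cite{AR} give conditions under which every nonzero ideal \emph{meets} the $L^1$-algebra, which is weaker than $*$-regularity. Isotropy of local polynomial growth is also the setting in which Christensen and Neshveyev described the topology of the primitive spectrum \cite{CNpoly}. Finally, Gonzales and Hume \cite{GH} reduce to the isotropy groups the question of whether one particular ideal, the singular ideal, is generated by elements of $C_c(G)$.

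Our answer to the second question is not complete. For groupoids with a single unit it contains the open problem of whether every amenable discrete group is $*$-regular \cite{AT}, and we do not settle that problem.

Section 2 contains the background. In Section 3 we prove the classification. The argument is an iteration in the spirit of Michael's selection theorem \cite{Michael}. Its main difficulty is that a partition of unity controls only one of the two sums defining the $I$-norm, and we control the other by averaging over partitions of many different scales.

In Section 4 we show that the integrable part of a closed ideal of $C^*(G)$ depends only on its fibers, again without amenability. Section 5 uses the classification to produce enough integrable elements in each ideal. There we also extend Ludwig's theorem on minimal ideals \cite{LudwigIdeals} to groupoids. Section 6 gives the consequences for inverse semigroups and Condition (K), and Section 7 discusses the hypotheses.

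\section{Preliminaries}

Throughout, $G$ is a second countable \'etale groupoid with range and source maps $r$ and $d$. Its unit space $X$ is locally compact and Hausdorff, hence metrizable, but $G$ need not be Hausdorff. We write $G^v = r^{-1}(v)$, $G_u = d^{-1}(u)$ and $G^v_u = G^v \cap G_u$, and $\Gamma_u = G^u_u$ is the isotropy group at $u$. All ideals are two-sided.

\subsection{Convolution algebras}

The space $C_c(G)$ is the linear span of the spaces $C_c(B)$, where $B$ runs over the open bisections and functions are extended by zero. The support of $f \in C_c(B)$ is taken in $B$. For a function $b$ on $G$, the \emph{$I$-norm} is
\[
	\|b\|_1 = \max\Bigl\{ \sup_{u \in X} \sum_{g \in G_u} |b(g)|,\ \sup_{v \in X} \sum_{g \in G^v} |b(g)| \Bigr\}.
\]
We call these sums the \emph{column sum} at $u$ and the \emph{row sum} at $v$. The completion $L^1(G)$ of $C_c(G)$ is a Banach $*$-algebra of functions on $G$ under convolution. Its enveloping $C^*$-algebra is $C^*(G)$, and we regard $L^1(G)$ as a subalgebra of $C^*(G)$ \cite{RenaultBook}.

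For $V, U \subseteq X$, let $b_{V,U}$ be the function that agrees with $b$ on $r^{-1}(V) \cap d^{-1}(U)$ and vanishes elsewhere. In particular $b_{v,u} \in \ell^1(G^v_u)$, and
\[
	(a * b)_{v,u} = \sum_{w} a_{v,w} * b_{w,u}.
\]
For each $\gamma \in G$, fix an open bisection $B_\gamma$ containing $\gamma$, with $B_\gamma = X$ if $\gamma$ is a unit. Fix also $f_\gamma \in C_c(B_\gamma)$ such that $0 \leq f_\gamma \leq 1$ and $f_\gamma = 1$ near $\gamma$. Then
\begin{equation}\label{eq:translate}
	(f_\gamma * b)_{r(\gamma), w} = \gamma\, b_{d(\gamma), w}, \qquad (b * f_\gamma)_{w, d(\gamma)} = b_{w, r(\gamma)}\, \gamma.
\end{equation}
Every $c \in \ell^1(\Gamma_u)$ has the form $b_{u,u}$, for instance with $b = \sum_\gamma c(\gamma) f_\gamma$.

\begin{lem}\label{lem:local}
Let $b \in L^1(G)$, $v, u \in X$ and $\eps > 0$. There are open sets $V \ni v$ and $U \ni u$ such that $\|b_{V,U}\|_1 \leq \|b_{v,u}\|_1 + \eps$.
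\end{lem}
\begin{proof}
We may assume that $b = \sum_i f_i$ is a finite sum with $f_i \in C_c(B_i)$. By symmetry it suffices to estimate column sums. If $u \notin d(\supp f_i)$, then $f_i$ vanishes on $G_w$ for all $w$ near $u$. For the other indices, let $\gamma_i(w)$ be the element of $B_i$ with source $w$. If $r(\gamma_i(u)) \neq v$, then $r(\gamma_i(w)) \notin V$ for all $w \in U$, once $U$ and $V$ are small.

Divide the remaining indices into classes according to the arrow $\gamma_i(u) \in G^v_u$. Indices in the same class have the same $\gamma_i(w)$ for $w$ near $u$, because $B_i \cap B_j$ is open. So the column sum of $b_{V,U}$ at $w$ is at most
\[
	\sum_{\text{classes } A} \Bigl| \sum_{i \in A} f_i(\gamma_i(w)) \Bigr|.
\]
This is a continuous function of $w$ whose value at $u$ is $\|b_{v,u}\|_1$.
\end{proof}

For a bounded function $\mu$ on $X \times X$, put $(\mu \cdot b)(g) = \mu(r(g), d(g))\, b(g)$. Clearly $\|\mu \cdot b\|_1 \leq \|\mu\|_\infty \|b\|_1$.

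\begin{lem}\label{lem:multiplier}
If $K$ is a closed ideal of $L^1(G)$, $b \in K$ and $\mu \in C_0(X \times X)$, then $\mu \cdot b \in K$.
\end{lem}
\begin{proof}
If $\mu(v,u) = \psi(v)\varphi(u)$ with $\psi, \varphi \in C_c(X)$, then $\mu \cdot b = \psi * b * \varphi$. Such functions span a dense subspace of $C_0(X \times X)$.
\end{proof}

\subsection{Induced representations and amenability}

Let $\tau$ be a unitary representation of $\Gamma_u$ on $H_\tau$, and choose $\gamma_v \in G^v_u$ for each $v$ in the orbit of $u$. The \emph{induced representation} $\Ind \tau$ acts on $\bigoplus_v H_\tau$ by the matrices
\begin{equation}\label{eq:ind}
	\Ind\tau(b) = \bigl( \tau(\gamma_v^{-1}\, b_{v,w}\, \gamma_w) \bigr)_{v,w}, \qquad b \in L^1(G).
\end{equation}
By the Schur test this is a contractive $*$-representation, so it extends to $C^*(G)$. Up to unitary equivalence it does not depend on the arrows $\gamma_v$. Formula \eqref{eq:ind} shows that $\|\Ind\tau(b)\|$ depends only on the kernel of $\tau$ in $C^*(\Gamma_u)$. For $F \subseteq X$, we write $p_F$ for the projection onto the coordinates in $F$.

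The groupoid $G$ is \emph{amenable} \cite{ADR, RenaultBorel} if for every compact $C \subseteq G$ and $\eps > 0$ there is a nonnegative $\zeta \in C_c(G)$, with all row sums at most $1$, such that
\[
	\sum_{\gamma \in G^{d(g)}} \zeta(\gamma) \geq 1 - \eps \quad\text{and}\quad \sum_{\gamma \in G^{d(g)}} |\zeta(g\gamma) - \zeta(\gamma)| \leq \eps \qquad (g \in C).
\]

\section{Closed Ideals and Isotropy Fibers}

We begin with the objects that will parametrize the closed ideals of $L^1(G)$.

\begin{defn}
An \emph{invariant family} is a family $\fa = (\fa_u)_{u \in X}$ of closed ideals $\fa_u \subseteq \ell^1(\Gamma_u)$ such that $\gamma\, \fa_u\, \gamma^{-1} = \fa_v$ for all $\gamma \in G^v_u$.
\end{defn}

For such a family, the subspace $\fa_{v,u} = \gamma\, \fa_u$ of $\ell^1(G^v_u)$ does not depend on $\gamma \in G^v_u$. Given a function $b$ with $\|b\|_1 < \infty$, put
\[
	\delta_b(v,u) = \dist(b_{v,u}, \fa_{v,u}),
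\]
with $\delta_b(v,u) = 0$ if $G^v_u$ is empty, and define
\[
	\|b\|_\fa = \max\Bigl\{ \sup_u \sum_v \delta_b(v,u),\ \sup_v \sum_u \delta_b(v,u) \Bigr\}.
\]
This is a seminorm. It satisfies
\begin{equation}\label{eq:seminorm}
	\|b\|_\fa \leq \|b\|_1, \qquad \|a * b * c\|_\fa \leq \|a\|_1 \|b\|_\fa \|c\|_1, \qquad \delta_{\mu \cdot b} = |\mu|\, \delta_b.
\end{equation}
The middle inequality follows from $\delta_{a*b}(v,u) \leq \sum_w \|a_{v,w}\|_1\, \delta_b(w,u)$ and its mirror image. Consequently
\[
	K(\fa) = \{ b \in L^1(G) : b_{v,u} \in \fa_{v,u} \text{ whenever } G^v_u \neq \emptyset \}
\]
is a closed ideal, namely the null space of $\|\cdot\|_\fa$.

In the other direction, the \emph{fiber} at $u$ of a closed ideal $K \subseteq L^1(G)$ is the closure $K_u$ of $\{ b_{u,u} : b \in K \}$ in $\ell^1(\Gamma_u)$. By \eqref{eq:translate}, the fibers form an invariant family $\fa$, and $K \subseteq K(\fa)$.

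\begin{lem}\label{lem:liftable}
Let $\fa$ be an invariant family. The following are equivalent for $c \in \ell^1(\Gamma_u)$.
\begin{enumerate}
	\item For some, or equivalently every, $b \in L^1(G)$ with $b_{u,u} = c$, we have $\inf_W \|b_{W,W}\|_\fa = 0$, where $W$ runs over the open neighborhoods of $u$.
	\item For every $\eps > 0$ there is $b' \in L^1(G)$ with $\|b'_{u,u} - c\|_1 \leq \eps$ and $\|b'\|_\fa \leq \eps$.
\end{enumerate}
The elements $c$ with these properties form a closed ideal of $\ell^1(\Gamma_u)$.
\end{lem}
\begin{proof}
If (1) holds for some $b$, take $b' = \varphi * b * \varphi$, where $\varphi \in C_c(W)$, $0 \leq \varphi \leq 1$ and $\varphi(u) = 1$. If (2) holds and $b_{u,u} = c$, then Lemma \ref{lem:local} gives
\[
	\|b_{W,W}\|_\fa \leq \|b'\|_\fa + \|(b - b')_{W,W}\|_1 \leq 3\eps
\]
for small $W$. Condition (2) defines a closed subspace, and this subspace is invariant under left and right translation by \eqref{eq:translate} and \eqref{eq:seminorm}.
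\end{proof}

\begin{defn}
An element $c$ as in Lemma \ref{lem:liftable} is \emph{$\fa$-liftable}. The family $\fa$ is \emph{lower semicontinuous} if every element of every $\fa_u$ is $\fa$-liftable.
\end{defn}

Thus lower semicontinuity says that an element of $\fa_u$, when moved along bisections to nearby units, stays close to $\fa$. By condition (2), the fibers of a closed ideal have this property.

\begin{lem}\label{lem:correct}
Let $\fa$ be lower semicontinuous, and let $b \in L^1(G)$, $v, u \in X$ and $\eta > 0$. There are $a \in L^1(G)$ and open sets $V \ni v$ and $U \ni u$ such that
\[
	\|a\|_\fa \leq \eta, \qquad \|(a - b)_{V,U}\|_1 \leq \delta_b(v,u) + \eta.
\]
If $\fa$ is the family of fibers of a closed ideal $K$, we can take $a \in K$. Moreover, $\delta_b$ is upper semicontinuous on $X \times X$.
\end{lem}
\begin{proof}
If $G^v_u$ is empty, take $a = 0$. Otherwise choose $\gamma \in G^v_u$ and $c \in \fa_u$ with $\|b_{v,u} - \gamma c\|_1 \leq \delta_b(v,u) + \eta/3$. Choose $b'$ as in Lemma \ref{lem:liftable}(2) for $\eps = \eta/3$, with $b' \in K$ if $K$ is given, and put $a = f_\gamma * b'$. In both cases Lemma \ref{lem:local}, applied to $a - b$, provides $V$ and $U$. On $V \times U$ we then have $\delta_b \leq \delta_b(v,u) + 2\eta$, which proves the last claim.
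\end{proof}

The next proposition assembles these local corrections. A partition of unity in the source variable keeps the column sums small, but it may multiply the row sums by a large constant. We show that at each fixed unit this loss disappears as the partition becomes finer, and then remove it by taking a convex combination.

\begin{prop}\label{prop:patch}
Let $\fa$ be lower semicontinuous, $b \in L^1(G)$ and $\eps > 0$. There is $a \in L^1(G)$ such that
\[
	\|a\|_\fa \leq \eps, \qquad \|a - b\|_1 \leq \|b\|_\fa + \eps.
\]
If $\fa$ is the family of fibers of a closed ideal $K$, we can take $a \in K$.
\end{prop}
\begin{proof}
It suffices to obtain the second inequality with $3\eps$ in place of $\eps$. Write $\beta = \|b\|_\fa$, and fix a metric on $X$. Choose $b' = \sum_{j=1}^N f_j$ with $f_j \in C_c(B_j)$ and $\|b - b'\|_1 \leq \eps$. Choose $\chi_j \in C_c(B_j)$ with $0 \leq \chi_j \leq 1$ and $\chi_j = 1$ on $\supp f_j$. The set
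\[
	D = \bigcup_{j=1}^N \{ (r(g), d(g)) : g \in \supp \chi_j \} \subseteq X \times X
\]
is compact, and each of its rows and columns has at most $N$ points. Let $Y$ be its projection to the second coordinate, and for $u \in Y$ put $F(u) = \{ v : (v,u) \in D \}$.

\emph{Step 1: a correction at scale $1/n$.} Fix $n \geq 1$. For $u \in Y$ and $v \in F(u)$, let $a^{v,u}$, $V^{v,u}$ and $U^{v,u}$ be given by Lemma \ref{lem:correct} with $\eta = 1/n$. We may assume that these open sets have diameter at most $1/n$, and that for fixed $u$ the sets $V^{v,u}$ are disjoint. Since $D$ is compact, $u$ has an open neighborhood $U^u \subseteq \bigcap_v U^{v,u}$ such that
\begin{equation}\label{eq:tube}
	(v',u') \in D \text{ and } u' \in U^u \quad\Longrightarrow\quad v' \in \bigcup_{v \in F(u)} V^{v,u}.
\end{equation}
Choose finitely many points $u_k \in Y$ and nonnegative $\varphi_k \in C_c(U^{u_k})$ such that $\sum_k \varphi_k \leq 1$, with equality on $Y$. Define
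\[
	\psi_k(v') = \max_{1 \leq j \leq N} \sum_{g \in B_j \cap G^{v'}} \chi_j(g)\, \varphi_k(d(g)),
\]
where each sum has at most one term. Then $\psi_k \in C_c(X)$, and
\begin{equation}\label{eq:psi}
	\psi_k(v') \leq \sum_{u' : (v',u') \in D} \varphi_k(u'), \qquad\text{so that}\qquad \sum_k \psi_k \leq N.
\end{equation}

Let $\alpha$ run over the pairs $(k,v)$ with $v \in F(u_k)$. For such a pair put
\[
	x_\alpha = (v, u_k), \quad a_\alpha = a^{v,u_k}, \quad V_\alpha = V^{v,u_k}, \quad \varphi_\alpha = \varphi_k, \quad \psi_\alpha = 1_{V_\alpha} \psi_k.
\]
By \eqref{eq:tube}, the support of $\psi_k$ lies in the disjoint union of the open sets $V^{v,u_k}$, so each $\psi_\alpha$ is continuous. Now set
\[
	\mu_\alpha(v',u') = \min\{ \psi_\alpha(v'), \varphi_\alpha(u') \}, \qquad \mu = \sum_\alpha \mu_\alpha, \qquad a_n = \sum_\alpha \mu_\alpha \cdot a_\alpha.
\]
By Lemma \ref{lem:multiplier}, $a_n$ lies in $L^1(G)$, and in $K$ if $K$ is given.

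We have $\mu(v',u') = \sum_k \min\{\psi_k(v'), \varphi_k(u')\} \leq 1$. If $g \in \supp f_j$, then $\psi_k(r(g)) \geq \varphi_k(d(g))$ for all $k$, so $\mu(r(g), d(g)) = 1$. Thus $\mu \cdot b' = b'$, and
\begin{equation}\label{eq:cutoff}
	\|b - \mu \cdot b\|_1 = \|(1 - \mu) \cdot (b - b')\|_1 \leq \eps.
\end{equation}
Both $\sum_\alpha \varphi_\alpha$ and $\sum_\alpha \psi_\alpha$ are at most $N$, so $\|a_n\|_\fa \leq N/n$.

Consider $e_n = a_n - \mu \cdot b = \sum_\alpha \mu_\alpha \cdot (a_\alpha - b)$. The function $\mu_\alpha$ vanishes outside $V^{v,u_k} \times U^{v,u_k}$. Hence the column sum of $e_n$ at $u'$ is at most
\[
	\sum_k \varphi_k(u') \sum_{v \in F(u_k)} \bigl( \delta_b(v,u_k) + 1/n \bigr) \leq \beta + N/n.
\]
In the same way, the row sum of $e_n$ at $v'$ is at most $\rho_n(v') + N/n$, where
\[
	\rho_n = \sum_\alpha \delta_b(x_\alpha)\, \psi_\alpha \in C_c(X), \qquad 0 \leq \rho_n \leq N\beta.
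\]

\emph{Step 2: averaging over scales.} Fix $v' \in X$. By \eqref{eq:psi},
\[
	\rho_n(v') \leq \sum_{u' : (v',u') \in D} \ \sum_\alpha 1_{V_\alpha}(v')\, \varphi_\alpha(u')\, \delta_b(x_\alpha).
\]
For each $u'$, the weights $1_{V_\alpha}(v')\varphi_\alpha(u')$ have sum at most $1$, and a weight is nonzero only if $x_\alpha$ is within $1/n$ of $(v',u')$ in each coordinate. The outer sum is finite and its index set does not depend on $n$. Since $\delta_b$ is upper semicontinuous,
\[
	\limsup_{n \to \infty} \rho_n(v') \leq \sum_{u'} \delta_b(v',u') \leq \beta.
\]

The functions $(\rho_n - \beta)_+$ are therefore uniformly bounded and tend to $0$ pointwise. By dominated convergence they tend to $0$ weakly in $C_0(X)$. By Mazur's theorem there is a finite convex combination, involving only indices $n \geq N/\eps$, such that $\sum_n t_n (\rho_n - \beta)_+ \leq \eps$ on $X$. Put $a = \sum_n t_n a_n$. Then $\|a\|_\fa \leq \eps$, and all row and column sums of $\sum_n t_n e_n$ are at most $\beta + 2\eps$. Together with \eqref{eq:cutoff}, this gives $\|a - b\|_1 \leq \beta + 3\eps$.
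\end{proof}

\begin{thm}\label{thm:classification}
Let $G$ be a second countable \'etale groupoid. The map $K \mapsto (K_u)_{u \in X}$ is an order isomorphism from the closed ideals of $L^1(G)$ onto the lower semicontinuous invariant families, with inverse $\fa \mapsto K(\fa)$. For every such family,
\[
	\dist(b, K(\fa)) = \|b\|_\fa \qquad (b \in L^1(G)).
\]
\end{thm}
\begin{proof}
Let $K$ be a closed ideal with fibers $\fa$. We know that $\fa$ is lower semicontinuous and that $K \subseteq K(\fa)$. If $b \in K(\fa)$, then Proposition \ref{prop:patch} approximates $b$ by elements of $K$. Thus $K = K(\fa)$.

Now let $\fa$ be any lower semicontinuous invariant family, and let $b_0 = b \in L^1(G)$ and $\eps > 0$. Applying Proposition \ref{prop:patch} repeatedly, we find $b_1, b_2, \ldots$ with
\[
	\|b_{n+1}\|_\fa \leq 2^{-n}\eps, \qquad \|b_{n+1} - b_n\|_1 \leq \|b_n\|_\fa + 2^{-n}\eps.
\]
This sequence converges to an element of $K(\fa)$ at distance at most $\|b\|_\fa + 4\eps$ from $b$. Hence $\dist(b, K(\fa)) \leq \|b\|_\fa$, and the reverse inequality follows from \eqref{eq:seminorm}.

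Clearly $K(\fa)_u \subseteq \fa_u$. If $c \in \fa_u$, then the element $b'$ of Lemma \ref{lem:liftable}(2) is within $\eps$ of $K(\fa)$, so $c$ is within $2\eps$ of $K(\fa)_u$. Therefore $K(\fa)_u = \fa_u$. Both maps visibly preserve inclusions.
\end{proof}

A Banach $*$-algebra has the \emph{Wiener property} if each proper closed ideal is annihilated by a nonzero $*$-representation on a Hilbert space.

\begin{cor}\label{cor:wiener}
If every $\ell^1(\Gamma_u)$ has the Wiener property, then so does $L^1(G)$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:classification}, a proper closed ideal $K$ has a proper fiber $K_u$. If a nonzero unitary representation $\tau$ annihilates $K_u$, then $\Ind\tau$ annihilates $K$ by \eqref{eq:ind}.
\end{proof}

\section{The Integrable Part of a $C^*$-Ideal}

Let $I$ be a closed ideal of $C^*(G)$. Its \emph{isotropy fiber} at $u$ is the ideal
\[
	I_u = \bigcap \{ \ker\tau : \Ind\tau(I) = 0 \} \subseteq C^*(\Gamma_u),
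\]
where $\tau$ runs over the unitary representations of $\Gamma_u$, the zero representation included (compare \cite{CNfibers}). By taking a direct sum, we fix a representation $\tau_u$ with $\ker\tau_u = I_u$ and $\Ind\tau_u(I) = 0$. The family $(I_u)$ is invariant under conjugation by arrows. By \eqref{eq:ind}, every $b \in I \cap L^1(G)$ satisfies $b_{u,u} \in I_u$.

The first lemma is a version of the localization formulas in \cite{CNfibers, Hume}. We give a proof in the form we need.

\begin{lem}\label{lem:cstarlocal}
Let $b \in M_N(L^1(G))$, let $F \subseteq X$ be finite and nonempty, and let $t > \max_{u \in F} \|p_F \Ind\tau_u(b)\, p_F\|$. There is an open set $W \supseteq F$ such that
\[
	\|\varphi\, b\, \varphi + M_N(I)\| \leq t \quad\text{for all } \varphi \in C_c(W) \text{ with } 0 \leq \varphi \leq 1.
\]
\end{lem}
\begin{proof}
Suppose not, and let $\pi_0$ be a representation of $C^*(G)$ with kernel $I$. Then there are functions $0 \leq \varphi_n \leq 1$ whose supports shrink to $F$, and unit vectors $\xi_n$ and $\xi_n'$, such that
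\[
	|\langle \pi_0(b)\pi_0(\varphi_n)\xi_n,\ \pi_0(\varphi_n)\xi_n' \rangle| > t.
\]
Let $\pi$ be an ultrapower of $\pi_0$ along a free ultrafilter, acting on a Hilbert space $H$. Let $\xi, \xi' \in H^N$ be the classes of the sequences $\pi_0(\varphi_n)\xi_n$ and $\pi_0(\varphi_n)\xi_n'$. Then $\pi(I) = 0$ and $|\langle \pi(b)\xi, \xi' \rangle| \geq t$.

For $w \in X$, put
\[
	H_w = \{ \omega \in H : \pi(\psi)\omega = \psi(w)\omega \text{ for all } \psi \in C_c(X) \}.
\]
These subspaces are mutually orthogonal. The vectors $\xi$ and $\xi'$ are fixed by $\pi(\psi)$ when $\psi = 1$ near $F$, and are annihilated by it when $\psi$ vanishes on $F$. Hence they lie in $\bigoplus_{w \in F} H_w^N$.

Let $B$ be an open bisection, $f \in C_c(B)$ and $\omega \in H_w$. Then $\|\pi(f)\omega\|^2 = (f^* * f)(w)\|\omega\|^2$, so $\pi(f)\omega = 0$ if $f$ vanishes on $G_w$. Otherwise let $\gamma$ be the element of $B \cap G_w$. Choose $\psi \in C_c(d(B \cap B_\gamma))$ with $\psi(w) = 1$, and apply the same observation to $(f - f(\gamma)f_\gamma) * \psi$. This gives $\pi(f)\omega = f(\gamma)\pi(f_\gamma)\omega$, and this vector lies in $H_{r(\gamma)}$. It follows that the operators $U_\gamma = \pi(f_\gamma)|_{H_{d(\gamma)}}$ are unitaries $H_{d(\gamma)} \to H_{r(\gamma)}$ that multiply as the arrows do, and that
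\[
	\pi(a)\omega = \sum_{\gamma \in G_w} a(\gamma)\, U_\gamma \omega \qquad (a \in L^1(G),\ \omega \in H_w).
\]

So the sum of the $H_w$ over the orbit of $u$ is invariant, and there $\pi$ is equivalent to $\Ind\tau$, where $\tau$ is the restriction of $U$ to $\Gamma_u$. Since $\pi(I) = 0$, we have $I_u \subseteq \ker\tau$. Therefore $|\langle \pi(b)\xi, \xi' \rangle| \leq \max_{u \in F} \|p_F \Ind\tau_u(b)\, p_F\| < t$, a contradiction.
\end{proof}

\begin{lem}\label{lem:partition}
Let $C \subseteq G$ be compact. There is $\kappa \in (0,1]$ with the following property, and if $G$ is amenable then every $\kappa \in (0,1)$ has it. Whenever an open set $W_F \supseteq F$ is given for each nonempty finite $F \subseteq X$, there are finitely many nonnegative $\varphi_k \in C_c(X)$, each supported in some $W_F$, such that $\sum_k \varphi_k \leq 1$ and
\[
	\sum_k \min\{ \varphi_k(r(g)), \varphi_k(d(g)) \} \geq \kappa \qquad (g \in C).
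\]
\end{lem}
\begin{proof}
There is a nonnegative $\zeta \in C_c(G)$, with row sums at most $1$, such that
\begin{equation}\label{eq:overlap}
	\sum_{\gamma \in G^{d(g)}} \min\{ \zeta(g\gamma), \zeta(\gamma) \} \geq \kappa \qquad (g \in C)
\end{equation}
for some $\kappa > 0$. Indeed, take $\zeta$ bounded away from zero on $C \cup d(C)$ and consider the term $\gamma = d(g)$. If $G$ is amenable, the definition provides such a $\zeta$ for every $\kappa < 1$.

Write $\zeta$ as a finite sum of functions supported in bisections, and let $L$ be the union of their supports. For $u \in d(L)$ the set $F(u) = r(L \cap G_u)$ is finite. By compactness of $L$, there is an open set $U^u \ni u$ with $r(L \cap d^{-1}(U^u)) \subseteq W_{F(u)}$. Choose a partition of unity $(\sigma_k)$ on $d(L)$ with $\sigma_k \in C_c(U^{u_k})$, and put
\[
	\varphi_k(v) = \sum_{\gamma \in G^v} \zeta(\gamma)\, \sigma_k(d(\gamma)).
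\]
Then $\varphi_k \in C_c(W_{F(u_k)})$ and $\sum_k \varphi_k \leq 1$. Moreover,
\[
	\min\{ \varphi_k(r(g)), \varphi_k(d(g)) \} \geq \sum_{\gamma \in G^{d(g)}} \min\{ \zeta(g\gamma), \zeta(\gamma) \}\, \sigma_k(d(\gamma)).
\]
Sum over $k$ and use \eqref{eq:overlap}.
\end{proof}

Part (2) of the next theorem is a known form of the Effros--Hahn theorem; see \cite{IW, CNfibers}. It comes out of the same inequality as part (1).

\begin{thm}\label{thm:integrable}
Let $I$ be a closed ideal of $C^*(G)$.
\begin{enumerate}
	\item We have $I \cap L^1(G) = \{ b \in L^1(G) : \Ind\tau_u(b) = 0 \text{ for all } u \}$. In particular, $I \cap L^1(G)$ depends only on the fibers $I_u$.
	\item If $G$ is amenable, then $I = \bigcap_u \ker \Ind\tau_u$, so $I$ itself is determined by its fibers.
\end{enumerate}
\end{thm}
\begin{proof}
Let $b \in L^1(G)$ and put $t(b) = \sup_u \|\Ind\tau_u(b)\|$. Clearly $t(b) \leq \|b + I\|$. Given $\eps > 0$, choose $b' \in C_c(G)$ with $\|b - b'\|_1 \leq \eps$ and a compact set $C$ outside which $b'$ vanishes. Let $\kappa$ be as in Lemma \ref{lem:partition}.

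For $\eta > 0$, let $W_F$ be the sets given by Lemma \ref{lem:cstarlocal} with $t = t(b) + \eta$, and let $\varphi_k$ be the resulting functions. The map
\[
	M(a) = \sum_k \varphi_k^{1/2} a\, \varphi_k^{1/2}
\]
is a contraction on $C^*(G)/I$, since $\sum_k \varphi_k \leq 1$. Choose $0 \leq \psi_k \leq 1$, compactly supported in the same $W_F$ as $\varphi_k$ and equal to $1$ on $\supp\varphi_k$. Then $M(b)$ is the product of the row $(\varphi_k^{1/2})$, the diagonal matrix with entries $\psi_k b \psi_k$, and the column $(\varphi_k^{1/2})$. Hence $\|M(b) + I\| \leq t(b) + \eta$.

On $L^1(G)$ we have $M(a) = \mu \cdot a$, where $\mu(v,u) = \sum_k (\varphi_k(v)\varphi_k(u))^{1/2}$. Here $0 \leq \mu \leq 1$, and $\mu(r(g),d(g)) \geq \kappa$ for $g \in C$. Thus $\|(1 - M)^n b\|_1 \leq (1 - \kappa)^n \|b'\|_1 + \eps$ for all $n \geq 1$. Since
\[
	b = (1 - M)^n b + \sum_{j=0}^{n-1} (1 - M)^j M(b)
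\]
and $\kappa$ does not depend on $\eta$, letting $\eta \to 0$ gives
\[
	\|b + I\| \leq (2^n - 1)\, t(b) + (1 - \kappa)^n \|b'\|_1 + \eps.
\]

If $t(b) = 0$, let $n \to \infty$ and then $\eps \to 0$ to get $b \in I$. If $G$ is amenable, take $n = 1$, and let $\kappa \to 1$ and then $\eps \to 0$. This gives $\|b + I\| = t(b)$ on the dense subalgebra $L^1(G)$, which proves (2).
\end{proof}

\section{Isotropy of Polynomial Growth}

Theorem \ref{thm:integrable} leaves open the possibility that $I \cap L^1(G)$ is much smaller than the fibers of $I$ would suggest. We now rule this out when the isotropy groups have \emph{local polynomial growth}, meaning that their finitely generated subgroups have polynomial growth. By Gromov's theorem \cite{Gromov}, such subgroups are virtually nilpotent. In particular, they are finitely presented.

The first lemma is Dixmier's functional calculus \cite{Dixmier}, together with the observation that it is insensitive to distant truncations. For a finitely generated group $\Lambda$, let $\Lambda_R$ be the ball of radius $R$ about the identity $e$ in a word metric. We regard elements of $M_N(\ell^1(\Lambda))$ as matrix-valued functions, normed by the sum of the norms of the entries. If $m \in M_N(\bbC\Lambda)$ and $e \in S \subseteq \Lambda$, let $m_S$ be the compression to $\ell^2(S)^N$ of left convolution by $m$. For an operator $A$ on $\ell^2(S)^N$, let $A\delta_e$ be the matrix-valued function whose $i$th column is $A(\delta_e \otimes e_i)$.

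\begin{lem}\label{lem:calculus}
Let $\Lambda$ be finitely generated of polynomial growth, let $m \in M_N(\bbC\Lambda)$ be self-adjoint, and let $\Phi : \bbR \to \bbR$ be smooth. Then the element $\Phi(m)$ of $M_N(C^*(\Lambda))$ lies in $M_N(\ell^1(\Lambda))$. For each $\eps > 0$ there is $R$ such that
\[
	\|\Phi(m_S)\delta_e - \Phi(m)\|_1 \leq \eps \quad\text{whenever } S \supseteq \Lambda_R.
\]
\end{lem}
\begin{proof}
Suppose $m$ is supported in $\Lambda_L$. By Jackson's theorem there are polynomials $P_n$ of degree at most $2^n$ such that $|\Phi - P_n| = O(2^{-qn})$ uniformly on $[-\|m\|_1, \|m\|_1]$, for every $q$. The function $(P_{n+1} - P_n)(m_S)\delta_e$ is supported in $\Lambda_{2^{n+1}L}$, and its $\ell^2$-norm is $O(2^{-qn})$ uniformly in $S$. By the Cauchy--Schwarz inequality and polynomial growth, the $\ell^1$-norms of these functions are summable, uniformly in $S$. So $P_n(m_S)\delta_e \to \Phi(m_S)\delta_e$ in $\ell^1$, uniformly in $S$. The case $S = \Lambda$ gives the first claim. The second follows because $P_n(m_S)\delta_e = P_n(m)$ when $S \supseteq \Lambda_{2^n L}$.
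\end{proof}

Fix a closed ideal $I$ of $C^*(G)$, with representations $\tau_u$ as in Section 4.

\begin{defn}
A \emph{test pair} at $u$ is a pair $(m, \Phi)$ with the following properties.
\begin{enumerate}
	\item $m$ is a self-adjoint matrix over $\bbC\Gamma_u$ whose support generates a group of polynomial growth, and $\|\tau_u(m)\| < 1$.
	\item $\Phi : \bbR \to \bbR$ is smooth and vanishes on $[-1,1]$.
\end{enumerate}
Let $\fj_u$ be the closed ideal of $\ell^1(\Gamma_u)$ generated by the entries of the matrices $\Phi(m)$, over all test pairs at $u$.
\end{defn}

Then $\fj = (\fj_u)$ is an invariant family of self-adjoint ideals, and $\fj_u \subseteq I_u$.

One cannot simply lift $m$ to $L^1(G)$ and apply $\Phi$ there. Bisections through the support of $m$ satisfy the relations of $\Gamma_u$ only near $u$, and they may generate a groupoid of exponential growth. Instead we apply $\Phi$ separately in each nearby isotropy group, and leave the gluing to Theorem \ref{thm:classification}.

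\begin{prop}\label{prop:lsc}
The family $\fj$ is lower semicontinuous.
\end{prop}
\begin{proof}
Let $(m, \Phi)$ be a test pair at $u$, with $m$ of size $N$. By Lemma \ref{lem:liftable} it suffices to show that the entries of $\Phi(m)$ are $\fj$-liftable. Let $\Lambda$ be the group generated by the support of $m$, and choose $L$ with $m$ supported in $\Lambda_L$. Given $\eps > 0$, take $R$ as in Lemma \ref{lem:calculus}, so large that the truncation $c$ of $\Phi(m)$ to $\Lambda_R$ satisfies $\|c - \Phi(m)\|_1 \leq \eps$. Define elements of $M_N(C_c(G))$ by
\[
	\tilde m = \sum_{s} m(s) f_s, \qquad \tilde c = \sum_{g} c(g) f_g.
\]
Then $\tilde m_{u,u} = m$ and $\tilde c_{u,u} = c$. By Lemma \ref{lem:cstarlocal} with $F = \{u\}$, there are $t < 1$ and an open set $W \ni u$ such that
\begin{equation}\label{eq:small}
	\|\varphi\, \tilde m\, \varphi + M_N(I)\| \leq t \qquad (\varphi \in C_c(W),\ 0 \leq \varphi \leq 1).
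\end{equation}

\emph{Step 1: the nearby units.} For $g \in \Lambda$ and $w \in d(B_g)$, let $g(w)$ be the element of $B_g$ with source $w$. For fixed $g, h \in \Lambda$ and all $w$ close to $u$, the following expressions are defined and satisfy
\begin{equation}\label{eq:germ}
	g\bigl(r(h(w))\bigr)\, h(w) = (gh)(w), \qquad f_g\bigl(g(r(h(w)))\bigr) = 1, \qquad r(h(w)) \in W.
\end{equation}
Put $T = \Lambda_{2R + L}$. For each subset $T' \subseteq T$, fix a finite presentation of $\langle T' \rangle$ on the generating set $T'$, and fix a word in these generators for each element of $T \cap \langle T' \rangle$. This involves only finitely many words. Let $U$ be an open neighborhood of $u$ on which \eqref{eq:germ} holds for all $g, h \in T$, and also for all pairs $g, h$ that occur when these words are multiplied out from the right.

Fix $w \in U$, and let $Q \leq \Lambda$ be the subgroup generated by
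\[
	T' = \{ g \in T : r(g(w)) = w \}.
\]
By the choice of $U$, the elements $g(w) \in \Gamma_w$ with $g \in T'$ satisfy the defining relations of $Q$. So there is a homomorphism $\theta : Q \to \Gamma_w$, and it satisfies $\theta(k) = k(w)$ for all $k \in Q \cap T$.

Let $h_1 = e, h_2, \ldots, h_n \in \Lambda_R$ represent the distinct cosets $hQ$ that meet $\Lambda_R$. Put
\[
	S = \bigcup_{i} h_i Q \supseteq \Lambda_R, \qquad \gamma_i = h_i(w), \qquad v_i = r(\gamma_i) \in W.
\]
We claim that for $g \in \Lambda_{R+L}$,
\begin{equation}\label{eq:cosets}
	r(g(w)) = v_i \iff g \in h_i Q, \quad\text{and in that case}\quad g(w) = \gamma_i\, \theta(h_i^{-1} g).
\end{equation}
Indeed, $k = h_i^{-1} g$ lies in $T$, and $g(w) = h_i(r(k(w)))\, k(w)$. If $k \in Q$, then $k(w) = \theta(k)$ and the formula follows. If $r(g(w)) = v_i$, then $r(k(w)) = w$ because $B_{h_i}$ is a bisection, so $k \in T' \subseteq Q$. In particular, the units $v_i$ are distinct.

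\emph{Step 2: a test pair at $w$.} Let $m'$ be the self-adjoint $n \times n$ block matrix over $\bbC Q$ with blocks
\[
	m'_{ij} = (h_i^{-1} m\, h_j)|_Q.
\]
Under the identification $\ell^2(S) = \bigoplus_i h_i\, \ell^2(Q)$, the operator $m_S$ is left convolution by $m'$. Applying \eqref{eq:germ} and \eqref{eq:cosets} to the elements $g = s h_j$, with $s$ in the support of $m$, we obtain
\[
	\theta(m'_{ij}) = \gamma_i^{-1}\, \tilde m_{v_i, v_j}\, \gamma_j.
\]
Choose $\varphi$ as in \eqref{eq:small} with $\varphi(v_i) = 1$ for all $i$. By \eqref{eq:ind}, $\tau_w(\theta(m'))$ is a compression of $\Ind\tau_w(\varphi \tilde m \varphi)$, so its norm is at most $t < 1$. The group $\theta(Q)$ has polynomial growth. Thus $(\theta(m'), \Phi)$ is a test pair at $w$, and the entries of
\[
	\Phi(\theta(m')) = \theta(\Phi(m'))
\]
belong to $\fj_w$.

\emph{Step 3: the estimate.} Let $y = \Phi(m_S)\delta_e$. Then $y(h_i k) = \Phi(m')_{i1}(k)$ for $k \in Q$, and $\|y - c\|_1 \leq 2\eps$ by the choice of $R$. Push functions on $S$ forward along the map
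\[
	S \to G_w, \qquad h_i k \mapsto \gamma_i\, \theta(k).
\]
This does not increase $\ell^1$-norms. By \eqref{eq:cosets}, it sends $c$ to the restriction of $\tilde c$ to $G_w$. It sends $y$ to $\sum_i \gamma_i\, \theta(\Phi(m')_{i1})$, and the $i$th term of this sum has entries in $\fj_{v_i, w}$. Hence every entry $b$ of $\tilde c$ satisfies
\[
	\sum_v \delta_b(v,w) \leq 2\eps \qquad (w \in U),
\]
where $\delta_b$ is computed with respect to $\fj$.

The matrix $c$ is self-adjoint, and $f_g^*$ agrees with $f_{g^{-1}}$ on $G_w$ for $w$ near $u$. After shrinking $U$, we may therefore assume that $\tilde c^{\,*}$ and $\tilde c$ agree on $G_w$ for all $w \in U$. Since the ideals $\fj_w$ are self-adjoint, $\delta_b(w,v) = \delta_{b^*}(v,w)$. So we also have $\sum_v \delta_b(w,v) \leq 2\eps$ for $w \in U$.

Finally, take $\psi \in C_c(U)$ with $0 \leq \psi \leq 1$ and $\psi(u) = 1$. Then $\|\psi * b * \psi\|_\fj \leq 2\eps$, and $(\psi * b * \psi)_{u,u}$ is within $\eps$ of the corresponding entry of $\Phi(m)$. This is condition (2) of Lemma \ref{lem:liftable}.
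\end{proof}

\begin{thm}\label{thm:regular}
Let $G$ be a second countable \'etale groupoid, and let $I$ and $J$ be closed ideals of $C^*(G)$.
\begin{enumerate}
	\item If $\Lambda \leq \Gamma_u$ has local polynomial growth, then $I_u \cap C^*(\Lambda)$ is contained in the closure of $\{ b_{u,u} : b \in I \cap L^1(G) \}$ in $C^*(\Gamma_u)$.
\end{enumerate}
Suppose that all the isotropy groups of $G$ have local polynomial growth.
\begin{enumerate}
	\setcounter{enumi}{1}
	\item We have $I \cap L^1(G) = J \cap L^1(G)$ if and only if $I_u = J_u$ for all $u$. The closure of $I \cap L^1(G)$ is the smallest closed ideal of $C^*(G)$ with the same fibers as $I$.
	\item The algebra $L^1(G)$ is $*$-regular if and only if the closed ideals of $C^*(G)$ are determined by their fibers. In particular, if $G$ is amenable, then every closed ideal $I$ is the closure of $I \cap L^1(G)$.
\end{enumerate}
\end{thm}
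\begin{proof}
Since $\fj_u \subseteq I_u$ for all $u$, formula \eqref{eq:ind} and Theorem \ref{thm:integrable}(1) give $K(\fj) \subseteq I$. By Proposition \ref{prop:lsc} and Theorem \ref{thm:classification}, the fiber of $K(\fj)$ at $u$ is $\fj_u$. So for (1) it suffices to approximate each self-adjoint $a \in I_u \cap C^*(\Lambda)$ by elements of $\fj_u$. Given $\eps > 0$, choose a self-adjoint $m \in \bbC\Lambda$ with $\|a - m\| < \eps$. Choose a smooth $\Phi$ that vanishes on $[-1,1]$ and satisfies $|\Phi(x) - x| \leq 2$ for all $x \in \bbR$. Then $(m/\eps, \Phi)$ is a test pair, and $\eps\,\Phi(m/\eps) \in \fj_u$ is within $3\eps$ of $a$.

Under the hypothesis of (2), part (1) shows that $I_u$ is the closure of $\{ b_{u,u} : b \in I \cap L^1(G) \}$. So the integrable part determines the fibers, and the converse is Theorem \ref{thm:integrable}(1). The closure $I'$ of $I \cap L^1(G)$ has the same integrable part as $I$, hence the same fibers. Any closed ideal with these fibers contains $I \cap L^1(G)$, and so contains $I'$. Part (3) follows from (2) and Theorem \ref{thm:integrable}(2).
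\end{proof}

Many closed ideals of $L^1(G)$ can have the same closure in $C^*(G)$, since spectral synthesis fails already for $\bbZ$. For virtually nilpotent isotropy we can identify all of them. We use the fact that $\ell^1(\Gamma)$ is symmetric when $\Gamma$ is a virtually nilpotent group \cite{LudwigSym}, so that its elements are invertible as soon as they are invertible in $C^*(\Gamma)$ \cite{Palmer}. The same holds for $M_N(\ell^1(\Gamma))$, which is a direct summand of $\ell^1(\Gamma \times A)$ for any finite group $A$ with an irreducible representation of dimension $N$.

\begin{thm}\label{thm:minimal}
Suppose that the isotropy groups of $G$ are virtually nilpotent. Let $I$ be the closure in $C^*(G)$ of a closed ideal of $L^1(G)$. A closed ideal $K$ of $L^1(G)$ is dense in $I$ if and only if
\[
	K(\fj) \subseteq K \subseteq I \cap L^1(G).
\]
\end{thm}
\begin{proof}
Suppose $K$ is dense in $I$. If $\tau$ annihilates $K_u$, then $\Ind\tau$ annihilates $K$ and hence $I$. It follows that $K_u$ is dense in $I_u$. Let $(m, \Phi)$ be a test pair at $u$, with $m$ of size $N$. Choose a smooth real function $\Psi$ with $\Psi(x) = 1$ for $|x| \geq 1$ and $\Psi(x) = 0$ for $|x| \leq \|\tau_u(m)\|$. Then $\Psi(m) \in M_N(I_u)$, so some $k \in M_N(K_u)$ satisfies $\|\Psi(m) - k\| < 1$ in the $C^*$-norm. The element $z = 1 - \Psi(m) + k$ is then invertible in $M_N(\ell^1(\Gamma_u))$. Since $\Phi\Psi = \Phi$, we have $\Phi(m) = \Phi(m)\, k\, z^{-1} \in M_N(K_u)$. Thus $\fj_u \subseteq K_u$ for all $u$, and $K(\fj) \subseteq K$ by Theorem \ref{thm:classification}.

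Conversely, suppose $K$ lies between the two ideals. The proof of Theorem \ref{thm:regular} shows that $\fj_u$ is dense in $I_u$, so the closure of $K$ has the same fibers as $I$. By Theorem \ref{thm:regular}(2) this closure contains $I \cap L^1(G)$, which is dense in $I$.
\end{proof}

\section{Inverse Semigroups and Condition (K)}

The tight groupoid $\Gt(S)$ of a countable inverse semigroup $S$ with zero is second countable and \'etale \cite{Exel}. Theorem \ref{thm:classification} therefore describes the closed ideals of $L^1(\Gt(S))$ for every such $S$. We first check what it says when Condition (K) holds.

A Hausdorff \'etale groupoid is \emph{effective} if the interior of its isotropy consists of units. It is \emph{strongly effective} if its reduction $G|_Z$ to each closed invariant set $Z \subseteq X$ is effective. For such a set $Z$, let $K_Z$ be the closed ideal of functions in $L^1(G)$ that vanish on $G|_Z$. The next corollary is close to results in \cite{dJT, BKM}.

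\begin{cor}\label{cor:K}
Let $G$ be Hausdorff. Every closed ideal of $L^1(G)$ has the form $K_Z$ if and only if $G$ is strongly effective.
\end{cor}
\begin{proof}
Suppose $G$ is strongly effective. Let $K$ be a closed ideal, and let $Z$ be the invariant set of units $u$ with $K_u \neq \ell^1(\Gamma_u)$. If $u \notin Z$, then some $b \in K$ has $\|b_{u,u} - 1\|_1 < 1$. Lemma \ref{lem:local}, applied to $b - f_u$, shows that $\|b_{w,w} - 1\|_1 < 1$ for all $w$ near $u$. Hence $Z$ is closed.

Since $G|_Z$ is effective, Hausdorff and second countable, the units with trivial isotropy are dense in $Z$ \cite{RenaultCartan}. At such a unit $u$ we have $K_u = 0$, so each $b \in K$ vanishes on $G_u$. As $b$ is continuous and the source map of $G|_Z$ is open, $b$ vanishes on $G|_Z$. Thus $K_u = 0$ for all $u \in Z$, and $K = K_Z$ by Theorem \ref{thm:classification}.

Conversely, suppose $G|_Z$ is not effective. There is an open bisection $B$, disjoint from $X$, such that $B \cap G|_Z$ is nonempty and consists of isotropy. Choose $f \in C_c(B)$ not vanishing on $G|_Z$, and put $\varphi = f \circ (d|_B)^{-1}$. Let $\fa_u$ be the augmentation ideal for $u \in Z$ and all of $\ell^1(\Gamma_u)$ otherwise. Then $K(\fa) \cap C_c(X)$ consists of the functions vanishing on $Z$, but $K(\fa)$ contains $f - \varphi \notin K_Z$. So $K(\fa)$ is not of the stated form.
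\end{proof}

Suppose that $S$ is Hausdorff, and that its semilattice satisfies the trapping condition and admits finite covers. By \cite[Sections 4 and 5]{LMS}, the saturated ideals of $S$ then correspond to the closed invariant sets of tight filters, and $S$ satisfies Condition (K) exactly when $\Gt(S)$ is strongly effective. For such $S$, Corollary \ref{cor:K} says that Condition (K) holds exactly when the saturated ideals parametrize the closed ideals of $L^1(\Gt(S))$. The amenability assumption needed for the $C^*$-algebra plays no role.

When Condition (K) fails, Theorem \ref{thm:regular} takes its place.

\begin{cor}\label{cor:semigroup}
Let $S$ be a countable inverse semigroup with zero. Suppose that $\Gt(S)$ is amenable and that its isotropy groups have local polynomial growth. Then $I \mapsto I \cap L^1(\Gt(S))$ is an order isomorphism from the closed ideals of $C^*(\Gt(S))$ onto the kernels of the $*$-representations of $L^1(\Gt(S))$.
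\end{cor}
\begin{proof}
The map is onto by the definition of the enveloping $C^*$-algebra. By Theorem \ref{thm:regular}(3), taking closures is an order-preserving inverse.
\end{proof}

\begin{exmp}
Suppose there is a map $\sigma$ from $S \setminus \{0\}$ to a hyperbolic group such that $\sigma(st) = \sigma(s)\sigma(t)$ whenever $st \neq 0$, and such that $\sigma^{-1}(1)$ consists of idempotents. Then $[s,F] \mapsto \sigma(s)$ embeds each isotropy group of $\Gt(S)$ in the hyperbolic group. If $\Gt(S)$ is amenable, its isotropy groups are amenable and hence virtually cyclic. So Theorem \ref{thm:minimal} and Corollary \ref{cor:semigroup} apply. The same reasoning applies to any amenable partial action of a hyperbolic group on a second countable locally compact Hausdorff space.
\end{exmp}

\begin{exmp}
Let a countable virtually nilpotent group $H$ act by automorphisms on a countable directed graph, or on a row-finite $k$-graph without sources. The crossed product of the graph algebra by $H$ is the $C^*$-algebra of an amenable groupoid \cite{CNexelpardo}, whose isotropy groups embed in $\bbZ^k \times H$ (with $k = 1$ for a directed graph). Theorems \ref{thm:regular} and \ref{thm:minimal} apply with no aperiodicity assumption on the graph and no freeness assumption on the action. These groupoids typically have exponential growth, as does that of the graph with one vertex and two loops.
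\end{exmp}

\section{Some Remarks on the Hypotheses}

The absence of amenability from Theorem \ref{thm:classification} is a real difference between $L^1(G)$ and $C^*(G)$. It also shows that the last assertion of Theorem \ref{thm:regular}(3) fails without amenability.

\begin{exmp}
Let $G$ be the transformation groupoid of a nonabelian free group of finite rank acting on its profinite completion. The action is free and minimal, so $L^1(G)$ has no nontrivial closed ideals by Corollary \ref{cor:K}. The Haar measure gives a representation of $C^*(G)$ in which the free group has a nonzero fixed vector, and this representation cannot factor through $C^*_r(G)$. So the kernel of $C^*(G) \to C^*_r(G)$ is a nonzero ideal. It has the same fibers as the zero ideal and contains no nonzero integrable function.
\end{exmp}

The single loop shows that $L^1(G)$ cannot be replaced by $C_c(G)$ in Theorem \ref{thm:regular}. For the singular ideal of a non-Hausdorff groupoid one can still hope for density of the compactly supported part; see \cite{GH} for positive results and \cite{MS} for non-amenable counterexamples. Theorem \ref{thm:regular} gives density of the integrable part for all closed ideals at once, when $G$ is amenable and its isotropy groups have local polynomial growth.

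The growth hypothesis enters only in Section 5, where it supplies the functional calculus and the finite presentations used in Proposition \ref{prop:lsc}. We do not know whether it can be replaced by the assumption that each isotropy group is $*$-regular. That assumption gives many elements of $I_u \cap \ell^1(\Gamma_u)$, but it does not obviously give liftable ones. By Theorems \ref{thm:classification} and \ref{thm:integrable}, an amenable groupoid has a $*$-regular $L^1$-algebra exactly when, for each closed ideal $I$, some lower semicontinuous invariant family $\fa$ has $\fa_u$ dense in $I_u$ for all $u$.

\end{document}
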